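# Real elements of Coxeter groups and short products of two involutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hart and Rowley proved that a product of two involutions in a Coxeter group is conjugate to a length-additive product of two involutions. We show that this conclusion holds for every element that is conjugate to its inverse. In particular, real elements of Coxeter groups are strongly real. In finite rank, the length-additive conjugate can be chosen within an explicit constant of the minimal length in its class. Hart and Rowley asked whether the minimal length itself is always attainable. We prove that it is when the Coxeter diagram has no subdiagram of type $B_3$, $H_3$ or $D_4$, and we give a counterexample for each of these three types.

## 1. Introduction

Let $(W,S)$ be a Coxeter system with length function $\ell$. Throughout, an *involution* is an element $x$ with $x^2=1$, so the identity is allowed. We say that $g$ *inverts* $w$ if $gwg^{-1}=w^{-1}$. An element $w$ is:

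- *real* if some element inverts it;
- *strongly real* if some involution inverts it, or equivalently if it is a product of two involutions;
- *of excess zero* if $w=xy$ for involutions $x,y$ with $\ell(w)=\ell(x)+\ell(y)$.

Let $\ell_{\min}(w)$ be the least length of a conjugate of $w$, and let $\ell_0(w)$ be the least length of a conjugate of excess zero. Put
$$\ell_\infty(w)=\lim_{k\to\infty}\ell(w^k)/k .$$
This is a conjugacy invariant, and $\ell_\infty\le\ell_{\min}\le\ell_0$. An element is *straight* if $\ell(w)=\ell_\infty(w)$. Let $\kappa(W)$ be the supremum of the numbers of reflections in finite parabolic subgroups of $W$. It is finite when $S$ is finite.

### Previous results

Every element of a finite Coxeter group is strongly real. For Weyl groups this is due to Carter [Ca]; for the other types see [HR2, Lemma 2.4].

Hart and Rowley [HR1, Theorem 1.1 and Corrigendum] proved that every strongly real element of any Coxeter group has a conjugate of excess zero. Their theorem gives no bound on the length of that conjugate. For finite $W$ they showed that it can be chosen of minimal length [HR2] or of maximal length [HR3]. In the introduction of [HR2] they note that $\ell_0=\ell_{\min}$ for all elements of finite order. They leave open whether this holds for every strongly real class of every Coxeter group.

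The closest result on reality in infinite Coxeter groups that I know of is due to Fournier-Facio, Lotz and Marquis [FLM, Theorem 3.3 and Corollary 3.5], refining [CF, Lemma 4.8]. It assumes that $W$ is irreducible, neither finite nor affine, and that $w$ lies in no proper parabolic subgroup. If a positive power of $w$ is real, then the *straight part* of $w$ is strongly real. The straight part differs from $w$ by an element of a finite parabolic subgroup, so this does not decide whether $w$ itself is strongly real.

### New results

The first theorem weakens the hypothesis of Hart and Rowley's theorem to the obvious necessary condition.

**Theorem A.** *For an element $w$ of any Coxeter group, the following are equivalent:*

1. *$w$ is conjugate to $w^{-1}$;*
2. *$w$ is a product of two involutions;*
3. *$w$ is conjugate to an element of excess zero.*

The second strengthens the conclusion.

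**Theorem B.** *Let $w$ be a real element of any Coxeter group $W$.*

1. *We have $\ell_0(w)\le \ell_\infty(w)+\kappa(W)\le\ell_{\min}(w)+\kappa(W)$.*
2. *If $w$ is conjugate to a straight element, then $\ell_0(w)=\ell_{\min}(w)$.*
3. *If $W$ has no standard parabolic subgroup of type $B_3$, $H_3$ or $D_4$, then $\ell_0(w)=\ell_{\min}(w)$.*

Part 3 covers all even Coxeter groups (including the right-angled ones), all two-dimensional Coxeter groups, and all groups of type $\widetilde A_n$. In general, however, the question of Hart and Rowley has a negative answer.

**Theorem C.**

1. *For each $M\in\{B_3,H_3,D_4\}$, the Coxeter group $W(M)*_{W(A_2)}W(M)$ contains a strongly real element $w$ with $\ell_0(w)=\ell_{\min}(w)+2$.*
2. *For each $r\geq1$ there is a Coxeter group with $\kappa(W)=9r$ containing a strongly real element with $\ell_0(w)=\ell_{\min}(w)+2r$.*
3. *The affine Coxeter group of type $\widetilde C_6$ contains a strongly real element with $\ell_0(w)>\ell_{\min}(w)$.*

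Thus none of the three types can be dropped from Theorem B(3), and the linear dependence on $\kappa(W)$ in Theorem B(1) is optimal up to a constant factor. The examples for $B_3$ and $H_3$ have rank 4. This is the least possible rank, by Theorem B(3) and [HR2].

The affine case of Theorem A comes with an explicit criterion.

**Theorem D.** *Let $W=Q\rtimes W_0$ be an irreducible affine Weyl group. Let $w=t_\lambda u$ with $\lambda\in Q$ and $u\in W_0$, and let $\nu$ be the orthogonal projection of $\lambda$ to the fixed space of $u$. The following are equivalent:*

1. *$w$ is real;*
2. *some $h\in W_0$ inverts $u$ and satisfies $h\nu=-\nu$;*
3. *$w$ is strongly real.*

*In particular, every element of $W$ is strongly real if and only if $-1\in W_0$.*

### Results used

We use standard facts on root systems and the classification of finite Coxeter groups [Hu], together with the following results. We write $\operatorname{Pc}(w)$ for the smallest parabolic subgroup containing $w$.

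**(K1)** Every element of a finite Coxeter group is strongly real [Ca, HR2].

**(K2)** Every finite subgroup of a Coxeter group lies in a finite parabolic subgroup (Tits; see [Da]). In a finite or affine reflection group, the pointwise stabiliser of a nonempty set is a finite parabolic subgroup, generated by the reflections it contains.

**(K3)** Let $S$ be finite and $J\subseteq S$. An element normalising $W_J$ normalises each infinite irreducible factor of $W_J$ and induces an inner automorphism of that factor. This follows from Deodhar's description of normalisers [De, Proposition 5.5]; see also [Kr, §3.1].

**(K4)** (Marquis [Ma, Theorem C]; see also [FLM, §1.2].) Let $W$ be irreducible of finite rank, neither finite nor affine, and let $\operatorname{Pc}(w)=W$. There is a largest finite parabolic subgroup $P$ normalised by $w$. There is also an element $w_c$ normalising $P$ such that $w\in Pw_c^n$ for some $n\ge1$ and the centraliser of $w$ lies in $P\langle w_c\rangle$.

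The facts we need about the Davis complex are stated in Section 6.

## 2. Inverting involutions in a prescribed coset

Let $R$ be a finite reflection group on a Euclidean space $V$ spanned by its roots. Let $N(R)$ be its normaliser in $O(V)$, so that $N(R)/R$ is the automorphism group of the Coxeter diagram. Write $R=\prod R_i$ and $V=\bigoplus V_i$ for the irreducible decomposition. We call the $V_i$ the *components*. An element of $N(R)$ is *inner on $V_i$* if it preserves $V_i$ and restricts to an element of $R_i$.

We will use the following construction several times. Suppose that $w\in N(R)$ permutes the components in a single cycle, say $V_i=w^iV_0$ for $0\le i<k$. If $x_0\in N(R_0)$ inverts $u=w^k|_{V_0}$, put
$$\widehat{x_0}(w^iv)=w^{-i}x_0v\qquad(v\in V_0,\ i\in\mathbb Z).\tag{2.1}$$
This is well defined because $x_0$ inverts $u$. The formula gives four properties:

- $\widehat{x_0}$ lies in $N(R)$ and inverts $w$.
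- If $x_0$ is an involution, so is $\widehat{x_0}$.
- If $g\in N(R)$ inverts $w$ and preserves $V_0$, then $g=\widehat{g|_{V_0}}$.
- For such a $g$, if $x_0=(g|_{V_0})r$ with $r\in R_0$, then $\widehat{x_0}\in gR$. Indeed, $g^{-1}\widehat{x_0}$ acts on $V_i$ as $w^irw^{-i}$.

Note also that if $g$ inverts $w$, then each $w^jg$ inverts $w$ and has the same square as $g$.

**Lemma 2.1.** *Let $w\in N(R)$ be inner on every component of type $F_4$.*

*(a) Let $g\in N(R)$ be inner on every component of type $F_4$. If $g$ inverts $w$ and $g^2\in R$, then $gR$ contains an involution inverting $w$.*

*(b) If $w^2\in R$, then $R$ contains an involution inverting $w$.*

*Proof.* (a) We may assume that $\langle g,w\rangle$ is transitive on the components. Then $\langle w\rangle$ has one or two orbits on them.

If it has two, write $V=V'\oplus gV'$ accordingly. Let $x$ act as $g$ on $V'$ and as $g^{-1}$ on $gV'$. This is an involution inverting $w$, and it lies in $gR$ because $g^2\in R$.

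If it has one, replace $g$ by some $w^jg$ preserving $V_0$. This changes neither the hypotheses nor the truth of the conclusion. By (2.1), it is then enough to treat $g|_{V_0}$ and $w^k|_{V_0}$.

So we may assume that $R$ is irreducible. If $g,w\in\pm R$, write $w=\pm u$ with $u\in R$. By (K1), an involution $h\in R$ inverts $u$, and one of $\pm h$ lies in $gR$. By the classification and the hypothesis on $F_4$, only rank two and type $D_n$ remain.

*Rank two.* If $g$ is a reflection or $\pm1$, take $g$ itself. Otherwise $g$ is a rotation different from $\pm1$, and it can invert $w$ only if $w=\pm1$. Then any reflection in $gR$ will do.

*Type $D_4$, with $wR$ of order three.* Here $N(R)=W(F_4)$ and $N(R)/R\cong \operatorname{Sym}(3)$. Every element inverting $w$ maps to a transposition. By (K1), an involution $x\in W(F_4)$ inverts $w$. The involutions $x,wx,w^2x$ map to the three transpositions, so one of them lies in $gR$.

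*Type $D_n$, remaining cases.* Now $gR$ and $wR$ generate a group of order at most two. Applying triality if $n=4$, we may assume that $g,w\in W(B_n)$. For each signed cycle of $w$, use (K1) to choose an involution on its support that inverts it. Let $x$ be the product of these involutions.

- If $w$ has a negative cycle $c$, then $x$ and $xc$ are inverting involutions in different cosets of $R$.
- If $w$ has a cycle of odd length, multiplying $x$ by $-1$ on its support again gives an inverting involution in the other coset.
- Otherwise all cycles are positive and of even length, and we may take $w$ to be an unsigned permutation. Its centraliser in $W(B_n)$ is generated by its cycles, the sign changes on their supports, and interchanges of cycles of equal length. All of these lie in $R$, so $x\in gR$.

(b) The $w$-orbits on components have size one or two, and we treat each separately.

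For an orbit of size two, $u=w^2|_{V_0}$ lies in $R_0$. Choose an involution $x_0\in R_0$ inverting $u$. Then $\widehat{x_0}$ acts on $V_1$ as $w(u^{-1}x_0)w^{-1}$, so it lies in $R$.

For an orbit of size one, $R$ is irreducible. The case $w\in\pm R$ follows from (K1). Otherwise $\langle R,w\rangle$ is dihedral or of type $B_n$, and contains $R$ with index two. Write $w$ as a product of two involutions in this group. Both invert $w$, and one lies in $R$. ∎

For a finite parabolic subgroup $P$ of a Coxeter group $W$, let $V_P$ be the span of its roots in the geometric representation. This is a Euclidean space. The normaliser $N_W(P)$ acts orthogonally on it, and $P$ acts faithfully.

**Proposition 2.2.** *Let $P$ be a finite parabolic subgroup of $W$, and let $g,w\in N_W(P)$. If $g$ inverts $w$ and $g^2\in P$, then $gP$ contains an involution inverting $w$.*

*Proof.* The group $\langle P,g\rangle$ is finite, so it lies in a finite parabolic subgroup $M$. No connected diagram of finite type properly contains $F_4$. Hence each factor of $P$ of type $F_4$ is a direct factor of $M$, and $g$ is inner on the corresponding component of $V_P$. The same holds for $wg$, since $(wg)^2=g^2$, and therefore for $w$.

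Lemma 2.1(a) gives $x\in gP$ such that $x^2$ and $xwx^{-1}w$ act trivially on $V_P$. Both elements lie in $P$, so both equal $1$. ∎

## 3. Affine Weyl groups

For a reduced crystallographic root system $\Psi$, write $Q(\Psi)$ for the root lattice, $\Lambda(\Psi)$ for the weight lattice, and $W(\Psi)$ for the Weyl group. Put $W_a(\Psi)=Q(\Psi)\rtimes W(\Psi)$. Every affine Weyl group has this form, after passing to the dual root system. Let $\operatorname{Aut}(\Psi)$ be the group of linear isometries preserving $\Psi$.

The Weyl group acts trivially on $\Lambda(\Psi)/Q(\Psi)$, and
$$t_\mu(t_\lambda u)t_{-\mu}=t_{\lambda+(1-u)\mu}\,u.\tag{3.1}$$
In particular, translations by weights normalise $W_a(\Psi)$. We call the elements (3.1), for $\mu\in\Lambda(\Psi)$, the *weight conjugates* of $t_\lambda u$.

**Lemma 3.1.** *Let $\Psi$ span $U$ and have at most one irreducible component not of type $A$. Let $w=t_\lambda u$, where $\lambda\in\Lambda(\Psi)$ and $u\in W(\Psi)$ has no nonzero fixed vector. Suppose that an involution $h\in\operatorname{Aut}(\Psi)$ inverts $u$, and that $h\lambda+\lambda\in Q(\Psi)$. Then some weight conjugate of $w$ is inverted by an element of $W_a(\Psi)h$.*

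*Proof.* Abbreviate the lattices to $Q,\Lambda$ and the affine group to $W_a$. The hypotheses are preserved by weight conjugation, and we may treat each $h$-orbit of components separately. On a component of type $A_{k-1}$, the element $u$ is a $k$-cycle, so
$$(1-u)\Lambda=Q.\tag{3.2}$$

Suppose first that $h$ interchanges two components. Both have type $A$. Write $w=(w_1,w_2)$. The maps $w_2$ and $hw_1^{-1}h$ have the same linear part, and their translation parts agree modulo $Q$. By (3.1) and (3.2), a weight conjugation on the second component makes them equal. Then $h$ inverts $w$.

Now assume that $\Psi$ is irreducible. A direct calculation shows:
$$\text{if $\rho\in W(\Psi)$ inverts $u$ and fixes $\lambda$, then $-u^{-1}\rho$ inverts $t_\lambda u$.}\tag{3.3}$$
We also need:
$$\text{if $2\lambda\in Q$, then some element of $W_a$ inverts $w$.}\tag{3.4}$$

To prove (3.4), let $p$ be the unique fixed point of $w$, and let $R$ be its stabiliser in $W_a$. Then $w$ normalises $R$, and $w^2\in R$. If $\Psi$ has type $F_4$, then $\Lambda=Q$, so $w\in R$ and (K1) applies. Otherwise $R$ has no factor of type $F_4$. Taking $p$ as origin, Lemma 2.1(b) gives an element of $R$ that inverts $w$ on the span of the roots of $R$. It also inverts $w$ on the orthogonal complement, where both $R$ and $w^2$ act trivially. This proves (3.4).

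If $h\in W(\Psi)$, then $2\lambda\in Q$ and (3.4) finishes the proof. So assume that $h\notin W(\Psi)$. Then $\Psi$ has type $A$, $D$ or $E_6$.

*Type $A_{k-1}$.* Here $h\in-W(\Psi)$. By (3.2), we may take $\lambda$ to be the projection to $U$ of an integer multiple of $e_1$. Apply (3.3) to a permutation $\rho$ that inverts the cycle $u$ and fixes $1$.

*Type $D_m$.* Using triality if $m=4$, choose standard coordinates in which $h$ is a signed permutation. It has an odd number of sign changes. All cycles of $u$ are negative. Put $\eta=(\frac12,\dots,\frac12)$, so that $\Lambda=\mathbb Z^m\cup(\eta+\mathbb Z^m)$.

Suppose that $\lambda\in\mathbb Z^m$. Let $w_1=t_{\lambda_1}u_1$ act as $w$ on the coordinates of one cycle of $u$, and trivially on the other coordinates. Then $w_1$ commutes with $w$. The vector $(1-u_1)\eta$ is integral with odd coordinate sum. So, after conjugating by $t_\eta$ if necessary, we have $\lambda_1\in Q$, and hence $w_1\in W_ah$. By (3.4), some $g\in W_a$ inverts $w$. Then $gw_1\in W_ah$ inverts $w$.

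Suppose instead that $\lambda\in\eta+\mathbb Z^m$. Since $h\lambda\equiv\lambda+e_1\pmod Q$, the condition $h\lambda+\lambda\in Q$ forces $m$ to be odd. Thus $h\in-W(\Psi)$. Consider one cycle $u_1$ of $u$. After renumbering the basis vectors and changing their signs, it has the form
$$e_1\mapsto e_2\mapsto\dots\mapsto e_k\mapsto-e_1.$$
The lattice $(1-u_1)\mathbb Z^k$ consists of the integer vectors with even sum. By (3.1), we may therefore assume that the part of $\lambda$ in these coordinates is either $\eta_1=(\frac12,\dots,\frac12)$ or $u_1\eta_1=\eta_1-e_1$.

The permutation $\rho_1:e_i\mapsto e_{k+1-i}$ inverts $u_1$ and fixes $\eta_1$. Its conjugate $u_1\rho_1u_1^{-1}$ inverts $u_1$ and fixes $u_1\eta_1$. Both have an even number of sign changes. Taking the appropriate one for each cycle gives $\rho\in W(D_m)$ as in (3.3).

*Type $E_6$.* Here $h\in-W(\Psi)$ and $|\Lambda/Q|=3$. Let $Z$ be the centraliser of $u$ in $W(\Psi)$, and let $Z^\pm$ be the group of elements of $W(\Psi)$ that centralise or invert $u$. Both act on the finite abelian group $A=\Lambda/(1-u)\Lambda$.

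Normalise the inner product so that $Q$ and $\Lambda$ are dual lattices. The character group $A^*$ is then the set of $u$-fixed points of $U/Q$. The stabiliser in $W(\Psi)$ of such a point contains $u$. It is isomorphic to a point stabiliser in $W_a$, so it is a finite Coxeter group. By (K1), it contains an element inverting $u$. Hence $Z$ and $Z^\pm$ have the same orbits on $A^*$.

An automorphism of a finite abelian group has equally many fixed points on the group and on its dual. By the orbit-counting lemma, $Z$ and $Z^\pm$ therefore have equally many orbits on $A$, and so have the same orbits. (This is the argument of Brauer's permutation lemma.) Consequently, some $\rho\in W(\Psi)$ inverts $u$ and fixes $\lambda$ modulo $(1-u)\Lambda$.

Put $x=-u^{-1}\rho$. Then $xwx^{-1}=t_{-u^{-1}\rho\lambda}u^{-1}$ is a weight conjugate of $w^{-1}$. So $t_\mu x$ inverts $w$ for some $\mu\in\Lambda$. It follows that $t_\mu wt_{-\mu}$ is inverted by $t_{2\mu-x\mu}\,x$. This element lies in $W_ah$, because $2\mu-x\mu\equiv3\mu\equiv0\pmod Q$. ∎

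**Proof of Theorem D.** Write $W=W_a(\Phi)$. The implication $3\Rightarrow1$ is trivial. If $u$ has order $n$, then $w^n=t_{n\nu}$. So the linear part of any element inverting $w$ satisfies condition 2, which proves $1\Rightarrow2$.

Assume condition 2. Apply Proposition 2.2 in $W_0$ to the elements $h,u$ and the parabolic subgroup $\operatorname{Stab}_{W_0}(\nu)$. This lets us assume that $h^2=1$.

Let $F$ be the fixed space of $u$, let $U=F^\perp$, and let $\Psi=\Phi\cap U$. By (K2), $\Psi$ is a parabolic subsystem and $u\in W(\Psi)$. As $u$ has no nonzero fixed vector in $U$, the system $\Psi$ spans $U$. A simple system of $\Psi$ extends to one of $\Phi$, which has three consequences:

- $Q\cap U=Q(\Psi)$;
- orthogonal projection maps $\Lambda(\Phi)$ onto $\Lambda(\Psi)$;
- at most one component of $\Psi$ is not of type $A$.

On $U\oplus F$, the element $w$ acts as $(t_{\lambda-\nu}u)\times t_\nu$. The involution $h$ preserves $U$ and $F$, and
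$$h(\lambda-\nu)+(\lambda-\nu)=h\lambda+\lambda\in Q\cap U=Q(\Psi).$$
Thus Lemma 3.1 applies on $U$. Lift the weight it provides to $\Lambda(\Phi)$. Conjugation by the corresponding translation is an automorphism of $W$, and it does not change the action of $w$ on $F$. We may therefore assume that some $g=bh$, with $b\in W_a(\Psi)\le W$, inverts $w$ on $U$. On $F$ it acts as $h$, which inverts $t_\nu$. So $g$ inverts $w$.

Let $p$ be the unique fixed point of $w$ on $U$, and let $P$ be the pointwise stabiliser of $p+F$ in $W$. Both $g$ and $w$ preserve $p+F$, so both normalise the finite parabolic subgroup $P$. Also $g^2=b(hbh)\in W_a(\Psi)$ acts trivially on the factor $F$ and fixes $p$. Hence $g^2\in P$, and Proposition 2.2 shows that $w$ is strongly real.

Finally, suppose that $-1\in W_0$. By (K1), some $\rho\in W(\Psi)$ inverts $u$, and $h=-\rho$ satisfies condition 2. If $-1\notin W_0$, some $\lambda\in Q$ lies outside all the proper subspaces $\ker(h+1)$, $h\in W_0$. Then $t_\lambda$ is not real. ∎

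## 4. Proof of Theorem A

The implication $3\Rightarrow1$ is trivial. The implication $2\Rightarrow3$ is [HR1, Theorem 1.1], and is also proved in Section 6. We prove $1\Rightarrow2$.

Let $g$ invert $w$. Both lie in a standard parabolic subgroup of finite rank, so we may assume that $S$ is finite. After conjugation, $\operatorname{Pc}(w)=W_J$ for some $J\subseteq S$. Since $\operatorname{Pc}(w^{-1})=\operatorname{Pc}(w)$, the element $g$ normalises $W_J$.

It suffices to show that the projection of $w$ to each irreducible factor of $W_J$ is strongly real in that factor. For finite factors this is (K1). For infinite factors, the projection is real in that factor by (K3), and Theorem D settles the affine ones.

We may thus assume that $W$ is irreducible, neither finite nor affine, and that $\operatorname{Pc}(w)=W$. Then $w$ has infinite order by (K2). Take $P,w_c,n$ as in (K4). The next step follows the proof of [FLM, Theorem 3.3].

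The subgroup $P$ depends only on $\langle w\rangle$, so $g$ normalises it. Since $g^2$ centralises $w$, we have $g^2\in Pw_c^m$ for some $m$. In $N_W(P)/P$ this gives $w^m=g^{2n}$. This element is both centralised and inverted by $g$, so $w^{2m}\in P$. Hence $m=0$ and $g^2\in P$.

Proposition 2.2 now gives an involution inverting $w$. ∎

## 5. Additive chambers of finite reflection groups

Let $R$ and $V$ be as in Section 2. Let $x,y\in N(R)$ be involutions, and put $w=xy$. We write $V^g$ for the fixed space of $g$, and we regard roots as linear forms. A vector in a subspace is *generic* if every root vanishing on it vanishes on the whole subspace.

For chambers $D,D'$, let $d(D,D')$ be the number of walls separating them, and put $m_R(w)=\min_D d(D,wD)$. We use three terms.

- A chamber $D$ is *minimal* if $d(D,wD)=m_R(w)$.
- A chamber $D$ is *additive* for $(x,y)$ if no wall separates $D$ from both $xD$ and $yD$. Since $d(D,wD)=d(xD,yD)$, this is equivalent to
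$$d(D,wD)=d(D,xD)+d(D,yD).$$
- A *modification* of $(x,y)$ is a pair of involutions $(x',y')$ with $x'\in xR$ and $x'y'=w$.

**Lemma 5.1.** *Some modification of $(x,y)$ has an additive chamber. If $m_R(w)=0$, some modification has an additive minimal chamber.*

*Proof.* We first remove common $(-1)$-roots, in the spirit of the Corrigendum to [HR1]. If both $x$ and $y$ negate a root $\alpha$, then $(xs_\alpha,s_\alpha y)$ is a modification with smaller $(-1)$-eigenspaces. So we may assume that there is no such root.

Choose generic vectors $q\in V^y$ and $q'\in V^x$. No root vanishes on both. For small $\varepsilon>0$, put
$$v=q+\varepsilon(q+xq)+\varepsilon^2q'.$$
If $\alpha(q)\ne0$, then $\alpha(v)$ and $\alpha(yv)$ both have the sign of $\alpha(q)$. If $\alpha(q)=0$, then $\alpha(q')\neq0$, and the numbers
$$\alpha(v)=\varepsilon\alpha(xq)+\varepsilon^2\alpha(q'),\qquad \alpha(xv)=(1+\varepsilon)\alpha(xq)+\varepsilon^2\alpha(q')$$
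are nonzero and have the same sign. So $v$ lies in an additive chamber.

For the second assertion, let $wD=D$, and choose $x'\in xR$ with $x'D=D$. The elements $x'^2$ and $x'wx'^{-1}w$ lie in $R$ and preserve $D$, so they are trivial. Thus $(x',x'w)$ is a modification whose two members preserve $D$. ∎

The next proof uses He and Nie's idea [HN1] of choosing a chamber near the eigenspace of least rotation angle. We make the choice compatible with $x$ and $y$.

**Lemma 5.2.** *If $V^w=0$, then $(x,y)$ has an additive minimal chamber.*

*Proof.* We use induction on $\dim V$, the case $V=0$ being trivial. Let $n$ be the order of $w$, and let $\theta\in(0,\pi]$ be least such that $e^{i\theta}$ is an eigenvalue. If $\theta=\pi$, then $w=-1$ and $x=-y$, so every chamber is additive and minimal.

Assume that $\theta<\pi$. The space $\ker(w+w^{-1}-2\cos\theta)$ is $y$-invariant. On it, $y$ inverts $w$ and $w^2\neq1$, so $y$ does not act as $-1$. Hence $y$ fixes a nonzero vector $q$ there. The plane $E=\operatorname{span}(q,wq)$ is invariant under $x$ and $y$. They act on it as reflections whose mirrors meet at angle $\theta/2$.

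Let $\mathcal H$ be the set of walls not containing $E$. It is invariant under $x$ and $y$. Let $d_{\mathcal H}$ count separating walls in $\mathcal H$. We claim that, for every $v\in V$ on no wall of $\mathcal H$,
$$d_{\mathcal H}(v,wv)\ge |\mathcal H|\,\theta/\pi,\quad\text{with equality if }v\in E.\tag{5.1}$$

Let $\alpha$ be a root whose wall is in $\mathcal H$. The sequence $a_k=\alpha(w^kv)$ has period $n$ and no zero terms. Suppose that it changes sign $2r$ times in a period, at the half-integers $t_1,\dots,t_{2r}\in(0,n)$. Following the classical Sturm–Hurwitz argument, put
$$f(t)=\prod_{j=1}^{2r}\sin\frac{\pi(t-t_j)}n.$$
The numbers $a_kf(k)$ are nonzero and all have the same sign, so $\sum_{k=0}^{n-1}a_kf(k)\ne0$.

Now $f(k)$ is a linear combination of the characters $e^{2\pi ijk/n}$ with $|j|\le r$. The sequence $a_k$ is a linear combination of the characters $\zeta^k$, where $\zeta$ is an eigenvalue of $w$. Orthogonality of characters forces $2\pi r/n\ge\theta$, that is, $2r\ge n\theta/\pi$.

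If $v\in E$, then $a_k=A\cos(k\theta+\varphi)$ with $A\neq0$. Since $0<\theta<\pi$, this sequence changes sign exactly $n\theta/\pi$ times in a period. The total number of sign changes over all walls of $\mathcal H$ is $n\,d_{\mathcal H}(v,wv)$. This proves (5.1).

Choose $p\in E$, on no wall of $\mathcal H$, in an open sector of angle $\theta/2$ between the mirrors of $x$ and $y$. Then $p$ lies on the circular arc of angle $\theta<\pi$ from $xp$ to $yp$. So no wall of $\mathcal H$ separates $p$ from both $xp$ and $yp$.

Let $R'$ be the pointwise stabiliser of $E$ in $R$. Its walls are exactly those outside $\mathcal H$, and it is normalised by $x$ and $y$. By induction, applied on the span of its roots, $R'$ has an additive minimal chamber $D'$. Regard $D'$ as a cone in $V$, and let $D\subseteq D'$ be the chamber of $R$ with $p$ in its closure.

Then $D$ is additive. It minimises the contribution of $\mathcal H$ to $d(D,wD)$ by (5.1), and it minimises the contribution of the other walls by the choice of $D'$. So $D$ is minimal. ∎

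**Lemma 5.3.** *Suppose that each of $x,y$ is inner on every component that it preserves. Then some modification of $(x,y)$ has an additive minimal chamber.*

*Proof.* It suffices to find a modification $(x',y')$ fixing a generic vector $q$ of $V^w$. Indeed, the roots of the stabiliser $R_q$ are orthogonal to $V^w$, so Lemma 5.2 gives an additive minimal chamber $D'$ for $R_q$. Let $D\subseteq D'$ be the chamber of $R$ with $q$ in its closure. Only walls through $q$ can separate $D$ from $x'D$, $y'D$ or $wD$. Hence $D$ is additive, and $d(D,wD)=m_{R_q}(w)\le m_R(w)$.

To find the modification, we may assume that $\langle x,y\rangle$ is transitive on the components. If $\langle w\rangle$ has two orbits, write $V=V'\oplus xV'$ accordingly. For a generic $q'\in(V')^w$, the vector $q'+xq'$ is generic in $V^w$ and is fixed by $x$ and $y$.

If $\langle w\rangle$ has one orbit, use the notation of (2.1), and choose $j$ such that $w^jx$ preserves $V_0$. Then $w^{j+k}x$ also preserves $V_0$. Each of these two elements is conjugate under $\langle w\rangle$ to $x$ or $y$, so each is inner on $V_0$. Therefore $u=w^k|_{V_0}$ lies in $R_0$.

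By (K1) and (K2), there is an involution $x_0\in R_0$ that inverts $u$ and fixes $V_0^u$ pointwise. Then $\widehat{x_0}\in w^jxR$, and $\widehat{x_0}$ fixes every vector of
$$V^w=\Big\{\sum_{i=0}^{k-1}w^iv:\ v\in V_0^u\Big\}.$$
Take $x'=w^{-j}\widehat{x_0}$ and $y'=x'w$. ∎

## 6. Proof of Theorem B

We may replace $w$ by a conjugate of minimal length, and then replace $W$ by a standard parabolic subgroup of finite rank containing $w$ and an element inverting it. So assume that $S$ is finite.

Let $X$ be the Davis complex with its complete CAT(0) metric. We use the following standard facts [Da].

- The walls are the fixed sets of reflections. They form a locally finite family, and each separates $X$ into two half-spaces. Half-spaces correspond equivariantly to roots.
- The stabiliser of a point is a finite parabolic subgroup, generated by the reflections in the walls through that point. It acts simply transitively on the chambers containing the point.
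- A geodesic line meeting a wall in two points lies in that wall [No, Lemma 3.4].

For chambers of $X$, let $d$ count separating walls, and define additivity as in Section 5. If $C_0$ is the fundamental chamber and $C=cC_0$, then $d(C,gC)=\ell(c^{-1}gc)$. Thus $c^{-1}wc$ has excess zero exactly when $C$ is additive for some factorisation of $w$ into two involutions.

Let $\mathcal P$ be a $w$-invariant set of walls. Write $d=d_{\mathcal P}+d'$, where $d_{\mathcal P}$ counts walls in $\mathcal P$. If $d_{\mathcal P}(C,w^kC)$ is bounded in $k$, then
$$d(C,wC)\ge\ell_\infty(w)+d_{\mathcal P}(C,wC).\tag{6.1}$$
Indeed, $d'(C,w^kC)\le k\,d'(C,wC)$, and $d'(C,w^kC)/k$ tends to $\ell_\infty(w)$.

Reducing length questions along an axis to a finite reflection group is a method of [HN2] and [Ma]. Here we choose an axis invariant under both involutions.

**Proposition 6.1.** *Let $w=xy$ with $x,y\in W$ involutions. There is a finite parabolic subgroup $P$, normalised by $x$ and $y$, with the following properties for the action on $V_P$.*

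*(a) $\ell_{\min}(w)=\ell_\infty(w)+m_P(w)$.*

*(b) If a chamber $D$ of $P$ is additive for a modification of $(x,y)$, then $w$ has a conjugate of excess zero and length $\ell_\infty(w)+d(D,wD)$.*

*Proof.* If $w$ has finite order, the finite group $\langle x,y\rangle$ fixes a point $p\in X$. In this case put $L=\{p\}$.

Suppose that $w$ has infinite order. The union of its axes splits as $Y\times\mathbb R$, where $Y$ is a nonempty CAT(0) space parametrising the axes [BH, II.6.8]. Since $x$ inverts $w$, it induces an involutive isometry of $Y$. This isometry fixes the midpoint between any point and its image. Hence some axis $L$ is invariant under $x$, and so under $y$. They act on $L$ as reflections in two distinct points. Choose $p\in L$ strictly between these points, lying on no wall except those that contain $L$.

In both cases, let $\mathcal P$ be the set of walls containing $L$, and let $P$ be the group generated by their reflections. Then $P$ is the stabiliser of $p$. It fixes $L$ pointwise and is normalised by $x$ and $y$. Each chamber $C$ of $X$ determines a chamber $\overline C$ of $P$ in $V_P$, according to its side of each wall in $\mathcal P$. The map $C\mapsto\overline C$ is $N_W(P)$-equivariant.

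Given a chamber $D$ of $P$, let $C$ be the chamber containing $p$ with $\overline C=D$. For $g\in\langle x,y\rangle P$, a wall outside $\mathcal P$ separates $C$ from $gC$ exactly when it separates $p$ from $gp$. Such a wall meets $L$ at most once. Therefore $d'(C,w^kC)=k\,d'(C,wC)$ for all $k\geq1$, and so
$$d(C,wC)=\ell_\infty(w)+d(D,wD).$$
Together with (6.1), this proves (a).

For (b), lift the modification to $x'\in xP$ and $y'=x'^{-1}w\in yP$. Their squares lie in $P$ and act trivially on $V_P$, so $x'$ and $y'$ are involutions. They agree with $x$ and $y$ on $L$. Since $p$ lies on the segment from $xp$ to $yp$, no wall outside $\mathcal P$ separates $C$ from both $x'C$ and $y'C$. No wall in $\mathcal P$ does so either, since $D$ is additive. Thus $C$ is additive for $(x',y')$. ∎

Now let $w$ be real. By Section 4, we can write $w=xy$ with $x,y$ involutions. Take $P$ as in Proposition 6.1.

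*Part 1.* Lemma 5.1 gives an additive chamber $D$ for some modification, and $d(D,wD)\le\kappa(W)$. Apply Proposition 6.1(b).

*Part 2.* Here $\ell_{\min}(w)=\ell_\infty(w)$, so $m_P(w)=0$ by Proposition 6.1(a). Apply the second assertion of Lemma 5.1 and Proposition 6.1(b).

*Part 3.* By the classification, every finite irreducible parabolic subgroup of $W$ has type $A$ or rank two. We check the hypothesis of Lemma 5.3.

Suppose that $x$ normalises an irreducible factor $P_i$ of $P$. Then $\langle P_i,x\rangle$ lies in a finite parabolic subgroup $M$, and $P_i$ is parabolic in an irreducible factor $M_j$ of $M$. If $P_i=M_j$ or $P_i$ has rank one, then $x$ acts on $V_{P_i}$ as an element of $P_i$. Otherwise $M_j$ is a symmetric group and $P_i=\operatorname{Sym}(B)$ for a subset $B$ of the letters. Then $x$ preserves $B$ and acts on $V_{P_i}$ as the permutation $x|_B\in P_i$.

The same argument applies to $y$. Lemma 5.3 and Proposition 6.1 now give $\ell_0(w)=\ell_{\min}(w)$. ∎

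## 7. Proof of Theorem C

### Parts 1 and 2

Take two copies $M_1,M_2$ of $W(M)$, and amalgamate them along a standard parabolic subgroup $P=\langle s,t\rangle$ of type $A_2$. The result $W=M_1*_PM_2$ is a Coxeter group. Its diagram has the label $\infty$ between each generator of $M_1$ outside $P$ and each generator of $M_2$ outside $P$.

Let $z_i$ be the longest element of $M_i$. Its length $n$ is $9$, $15$ or $12$ for $M=B_3$, $H_3$ or $D_4$ respectively. It acts as $-1$ on $V_{M_i}$, so it centralises $P$. Put
$$c=z_1z_2,\qquad w=sc=(sz_1)z_2.$$
Then $w$ is strongly real. We show that
$$\ell_{\min}(w)=2n-5,\qquad \ell_0(w)=2n-3.$$

*Elements inverting $w$.* The group $\Delta=\langle z_1,z_2\rangle$ is infinite dihedral. In the Bass–Serre tree of the amalgam, the $\Delta$-translates of the base edge form a line $A$. The group $\Delta$ acts simply transitively on the edges of $A$, and each of these edges has stabiliser $P$. Hence the setwise stabiliser of $A$ is $P\times\Delta$, and the stabilisers of two distinct vertices of $A$ intersect in $P$.

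The line $A$ is the axis of $w$. Any element inverting $w$ reverses $A$, and therefore lies in $Pz_1\langle c\rangle$. In particular, it acts on $V_P$ as an element of $-P$.

*Minimal length.* Put $w_P=sts$ and $b_i=z_iw_P$. Then $b_i$ is an involution of length $n-3$ that preserves the positive roots of $P$, and $c=b_1b_2$.

Consider the gallery obtained by concatenating reduced words for the $2k$ factors of $(b_1b_2)^k$. Its successive pieces cross walls whose reflections lie in the stabilisers of successive vertices of $A$, and no piece crosses a wall of $P$. So no wall is crossed twice, and $\ell(c^k)=k(2n-6)$.

Since $w^2=c^2$, we have $\ell_\infty(w)=2n-6$. Also $\ell(w)\le2n-5$. On $V_P$ the element $w$ acts as $s$, which preserves no chamber. Applying (6.1) to the three walls of $P$ gives $\ell_{\min}(w)=2n-5$.

*Excess zero.* Suppose that a chamber $C$ is additive for a factorisation $w=xy$ into involutions. On $V_P$, the elements $x$ and $y$ act as $-a$ and $-b$, where $a,b\in P\cong\operatorname{Sym}(3)$ satisfy $a^2=b^2=1$ and $ab=s$. Hence $\{a,b\}=\{1,s\}$, and one of $x,y$ acts as $-1$ on $V_P$.

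All three walls of $P$ separate $C$ from its image under that involution. By additivity, they all separate $xC$ from $yC$. Applying $x$, they all separate $C$ from $wC$. Now (6.1) gives $d(C,wC)\ge2n-3$, so $\ell_0(w)\geq2n-3$.

Conversely, $w_Pc=b_1z_2$ is conjugate to $w$ by an element of $P$. By (6.1), its length is at least $2n-3=\ell(b_1)+\ell(z_2)$. It therefore has exactly this length, and has excess zero. This proves part 1.

For $M=B_3$, the group has four generators $s,t,r_1,r_2$, with
$$m_{st}=3,\qquad m_{tr_i}=4,\qquad m_{sr_i}=2,\qquad m_{r_1r_2}=\infty.$$
Here $\ell_{\min}(w)=13$, $\ell_0(w)=15$ and $\kappa(W)=9$. All three quantities are additive over direct products. Taking the product of $r$ copies proves part 2.

### Part 3

Realise the group of type $\widetilde C_6$ as $\mathbb Z^6\rtimes W(B_6)$ acting on $\mathbb R^6$, with the adjacent transpositions among the simple reflections. Put
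$$\nu=(1,1,1,1,1,1),\qquad u=(2\,3)(4\,5\,6),\qquad w=t_\nu u.$$
By Theorem D, $w$ is strongly real. Translations are straight, $w^6=t_{6\nu}$, and $\ell(u)=3$. Hence $\ell_{\min}(w)\le\ell_\infty(w)+3$.

Let $O_1,O_2,O_3$ be the orbits of $u$ on $\{1,\dots,6\}$, of sizes $1,2,3$. Let $\mathcal P$ be the set of walls $v_i-v_j=k$ with $k\in\mathbb Z$. Call such a wall *mixed* if $i$ and $j$ lie in different orbits. The set $\mathcal P$ is $w$-invariant, and $d_{\mathcal P}(C,w^kC)$ is periodic in $k$, so (6.1) applies.

The walls with $i,j\in O_a$ form an arrangement of type $\widetilde A_{a-1}$, on which $w$ acts as an $a$-cycle. An $a$-cycle is not a product of fewer than $a-1$ reflections. So at least $0+1+2=3$ unmixed walls separate any chamber $C$ from $wC$.

Suppose that $d(C,wC)=\ell_{\min}(w)$ and that $C$ is additive for a factorisation $w=xy$ into involutions. By (6.1), no mixed wall separates $C$ from $wC$. Fix $v$ in the interior of $C$. For $a\neq b$, the group $\langle u\rangle$ is transitive on $O_a\times O_b$, because the orbit sizes are coprime. Hence
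$$k_{ab}=\lfloor v_i-v_j\rfloor\qquad(i\in O_a,\ j\in O_b)$$
does not depend on $i$ and $j$.

The linear part of $x$ negates $\nu$ and inverts $u$. So $x=t_\mu(-h)$, where $\mu\in\mathbb Z^6$ and $h$ is a permutation preserving each $O_a$. Since $x$ inverts $w$, it preserves the set $\{z:wz=z+\nu\}$, which is the fixed space of $u$. Thus $\mu=x(0)$ takes a constant integer value $\mu_a$ on each $O_a$.

The element $x$ permutes the mixed walls, so no mixed wall separates $xC$ from $xwC=yC$. By additivity, none separates $C$ from $xC$. Comparing $v$ with $xv$ gives
$$k_{ab}=\mu_a-\mu_b-1-k_{ab}\qquad(a\ne b).$$
So the three integers $\mu_1,\mu_2,\mu_3$ have pairwise odd differences, which is impossible. Therefore $\ell_0(w)>\ell_{\min}(w)$. ∎
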